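\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The sharp rate at which zeros of Optimal Polynomial Approximants approach the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a stable polynomial of degree at most $n\ge2$ in each of two variables. We prove that the affine optimal polynomial approximant to $1/f$ in the Hardy space of the bidisk has no zero at distance less than $2\sin\frac{\pi}{n+2}$ from the origin, and that for large $n$ it can have one at distance less than $2\pi/n$. We also show that $1/n$ is the correct order for approximants of every fixed degree, and we find all bidegrees in which the Weak Shanks Conjecture holds for affine approximants.
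\end{abstract}

\section{Introduction and Background}

Write $\D$ for the open unit disk, $\T$ for the unit circle, and $\mu$ for normalized Lebesgue measure on $\T^2$. The Hardy space $H^2(\D^2)$ consists of the power series $f=\sum_{j,k\ge0}f_{jk}z^jw^k$ with square-summable coefficients. Its inner product is
\[
\langle f,g\rangle=\sum_{j,k\ge0}f_{jk}\overline{g_{jk}}=\int_{\T^2}f\overline g\,d\mu,
\]
and $\|\cdot\|$ is the corresponding norm; see \cite{Rudin}. Let $\cP_d$ be the space of polynomials of total degree at most $d$, and $\cQ_{n,m}$ the space of polynomials of degree at most $n$ in $z$ and at most $m$ in $w$. A polynomial is \emph{stable} if it has no zeros in $\D^2$, and \emph{strongly stable} if it has none in $\overline{\D}^2$.

If $f(0,0)\ne0$, the \emph{optimal polynomial approximant} (OPA) of degree $d$ to $1/f$ is the unique $p\in\cP_d$ that minimizes $\|pf-1\|$. For $d=1$ it is called the \emph{affine} OPA. We are interested in
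\[
\delta(p)=\inf\bigl\{\sqrt{|z|^2+|w|^2}:p(z,w)=0\bigr\},
\]
the distance from the origin to the zero variety of $p$, with $\inf\emptyset=\infty$.

\subsection*{The Shanks Conjecture and the Distance to the Origin}

OPAs in the Hardy space of the disk never vanish in the closed disk \cite{BKLSS}. Shanks, Treitel, and Justice \cite{STJ} expected the same on the bidisk. Anderson and Jury \cite{AJ} confirmed this in certain low degrees, but Genin and Kamp \cite{GK} showed that it is false in general. The Weak Shanks Conjecture \cite{DGK} asserted that the OPAs to $1/f$ are stable at least when $f$ is a strongly stable polynomial. See \cite{SS} for an account of the problem and \cite{Felder} for cases in which the assertion holds.

B\'en\'eteau, Khavinson, and Seco \cite{BKS} refuted the weak conjecture and asked how deep into the bidisk the zeros can go. Geronimo and Woerdeman \cite{GW} found an affine OPA with a zero near $(0.97577,0.97577)$. Nav\'io and Seco \cite{NS} gave counterexamples in Dirichlet-type spaces, and recorded a suggestion of Dayan that zeros might come arbitrarily close to the origin. Beslikas, Felder, and Pfeffer \cite{BFP} proved that they do. To state their result, put
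\[
\Delta_{n,m}=\inf\bigl\{\delta(p): p\text{ is the affine OPA to }1/f,\ f\in\cQ_{n,m}\text{ stable}\bigr\}.
\]
The examples of \cite{BFP} show that $\Delta_{n,n}=O(n^{-1/2})$, which to our knowledge is the best previous estimate. Our main result gives the true order of $\Delta_{n,m}$ together with the exact constant.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{We have $\Delta_{n,n}\ge2\sin\frac{\pi}{n+2}$ for every $n\ge2$, and $\Delta_{n,n}<\frac{2\pi}{n}$ for all large $n$. More generally,
\[
\Delta_{n,m}\sim\sqrt2\,\pi\sqrt{\frac1{n^2}+\frac1{m^2}}\qquad\text{as }\min(n,m)\to\infty.
\]}

If stability is dropped from the definition of $\Delta_{n,n}$, the infimum is asymptotic to $\sqrt2\,\pi/n$ (Proposition \ref{prop:free}). Thus stability pushes the zeros away from the origin by an asymptotic factor of exactly $\sqrt2$. The method also settles when the zeros can enter the bidisk at all.

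\medskip
\noindent\textbf{Theorem \ref{thm:bidegree}.} \emph{Let $n,m\ge0$. The affine OPA to $1/f$ is stable for every stable $f\in\cQ_{n,m}$ if and only if $\frac1{n+2}+\frac1{m+2}\ge\frac12$.}
\medskip

For instance, the affine OPA to the reciprocal of $(1+z)(1+w)^2(1+zw)$ vanishes at $(\frac{42}{43},\frac{42}{43})$. Finally, let $\Delta_n^{(d)}$ be defined like $\Delta_{n,n}$, using OPAs of degree $d$.

\medskip
\noindent\textbf{Theorem \ref{thm:higher}.} \emph{For each $d\ge1$ there is a constant $C_d$ such that, for all large $n$,
\[
\frac{2^{1/d}-1}{\sqrt2}\,\sin\frac{\pi}{n+d+1}\le\Delta_n^{(d)}\le\frac{C_d}{n}.
\]}

All three theorems remain true if $f$ is required to be strongly stable. Indeed, for stable $f$ and $0<\rho<1$, the polynomial $f(\rho z,\rho w)$ is strongly stable and has the same bidegree. As $\rho\to1$ its OPAs converge to those of $f$, and Hurwitz's theorem applies.

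\section{Approach and Outline of Argument}

If the affine OPA is proportional to $1-az-bw$, the normal equations force
\[
\|(az+bw-\tfrac12)f\|=\tfrac12\|f\|.
\]
For large $a$ and $b$, this says that $|f|^2d\mu$ is concentrated where $az+bw$ is small. We therefore need an uncertainty principle that limits such concentration. In one variable it is provided by Fej\'er's inequality \cite{Fejer}: a polynomial $g(z)$ of degree at most $N$ satisfies $|\langle zg,g\rangle|\le\cos\frac{\pi}{N+2}\,\|g\|^2$. Expanding the square gives
\begin{equation}\label{eq:fejer}
\|(z-\zeta)g\|\ge\sin\frac{\pi}{N+2}\,\|g\|\qquad(\zeta\in\C).
\end{equation}

Inequality \eqref{eq:fejer} yields the right order, but the right constant requires stability. After recording the normal equations in Section \ref{sec:affine}, we prove a two-variable analogue of \eqref{eq:fejer} in Section \ref{sec:lower}. It has one extra term, a weighted sum of the numbers $|f_{jk}|^2$ with weights of both signs. The key fact is that this sum is nonnegative when $f$ is stable.

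The matching examples are built in Section \ref{sec:upper}. Like those of \cite{BFP}, they are concentrated near the two points $\pm(i,-i)$, but their peaks have width $1/n$ rather than $1/\sqrt n$. They have the form $(1+zw)^2A(z)B(w)$, where $A$ and $B$ each peak near $\pm i$ and the first factor removes the unwanted peaks at $\pm(i,i)$. To obtain $A$ and $B$ we use the Fej\'er--Riesz theorem \cite{Fejer}: a nonzero, nonnegative trigonometric polynomial of degree at most $N$ equals $|A|^2$ on $\T$ for some polynomial $A$ of degree at most $N$ with no zeros in $\D$.

The results on affine OPAs are assembled in Section \ref{sec:main}, and Section \ref{sec:higher} treats higher degrees.

\section{The Affine OPA}\label{sec:affine}

Let $f$ be a polynomial with $f(0,0)\ne0$, and let $p$ be its OPA of degree $d$. Then $\langle pf,qf\rangle=\overline{q(0,0)f(0,0)}$ for all $q\in\cP_d$. Taking $q=1$ shows that $p\neq0$, and then $q=p$ shows that $p(0,0)\ne0$. Since only zeros matter, \emph{from now on we rescale every OPA so that $p(0,0)=1$}. The normal equations become
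\begin{equation}\label{eq:normal}
\langle pf,qf\rangle=\overline{q(0,0)}\,\|pf\|^2\qquad(q\in\cP_d),
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:minimal}
|q(0,0)|\,\|pf\|\le\|qf\|\qquad(q\in\cP_d).
\end{equation}

For $d=1$ write $p=1-az-bw$. Then $\delta(p)=(|a|^2+|b|^2)^{-1/2}$, and $p$ is stable exactly when $|a|+|b|\le1$. Rotating $z$ and $w$ preserves norms, degrees, and stability, so in proving bounds on $|a|$ and $|b|$ we may assume that $a,b\ge0$. Put
\[
V=\|f\|^2,\qquad R=\Re\langle zf,wf\rangle,\qquad X=\Re\langle zf,f\rangle,\qquad Y=\Re\langle wf,f\rangle .
\]

\begin{lemma}\label{lem:affine}
If $a$ and $b$ are real, then $\bigl||a|-|b|\bigr|\le1$ and
\begin{gather}
\|(az+bw-\tfrac12)f\|=\tfrac12\|f\|,\label{eq:half}\\
\|(z+w-r)f\|^2=r^2\|f\|^2+\bigl(1-r(a+b)\bigr)\|(z+w)f\|^2\qquad(r\in\mathbb R).\label{eq:r}
\end{gather}
If $\langle zf,wf\rangle$, $\langle zf,f\rangle$, and $\langle wf,f\rangle$ are real, then $a$ and $b$ are real. If in addition $X+Y\ne0$, then $p(t,t)=0$ for
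\begin{equation}\label{eq:t}
t=\frac{V+R}{X+Y}.
\end{equation}
\end{lemma}

\begin{proof}
Taking real parts in \eqref{eq:normal} with $q=z$ and $q=w$ gives
\[
X=aV+bR,\qquad Y=aR+bV.
\]
Since $|X|,|Y|,|R|\le V$, we get $|a|\le1+|b|$ and $|b|\le1+|a|$. Next, $\|(az+bw)f\|^2=aX+bY$, which is \eqref{eq:half}. Also $X+Y=(a+b)(V+R)$ and $\|(z+w)f\|^2=2(V+R)$, which give \eqref{eq:r} and \eqref{eq:t}. Finally, if the three inner products are real, the two normal equations form an invertible real system for $a$ and $b$.
\end{proof}

For symmetric $f$, formula \eqref{eq:t} is the one used in \cite{GW,BFP}; see also \cite{BKS,NS}.

\section{Lower bound on $\Delta_{n,m}$}\label{sec:lower}

In this section $n,m\ge1$, $\alpha=\frac{\pi}{n+2}$, and $\beta=\frac{\pi}{m+2}$. For $f\in\cQ_{n,m}$ define
\[
\Gamma(f)=\sum_{j=0}^n\sum_{k=0}^m\cot\bigl((j+1)\alpha\bigr)\cot\bigl((k+1)\beta\bigr)\,|f_{jk}|^2 .
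\]
The first proposition does not involve stability. Its proof uses the familiar device of dividing by a positive ground state, here the coefficients of Fej\'er's extremal polynomials.

\begin{proposition}\label{prop:sos}
For every $f\in\cQ_{n,m}$ and all real $a,b,c$,
\begin{multline*}
\|(az+bw+c)f\|^2\ge(a^2\sin^2\alpha+b^2\sin^2\beta)\|f\|^2\\
+(a^2\cos^2\alpha+b^2\cos^2\beta-c^2)\tan\alpha\tan\beta\;\Gamma(f).
\end{multline*}
\end{proposition}

\begin{proof}
Put $s_j=\sin((j+1)\alpha)$ and $t_k=\sin((k+1)\beta)$. These are positive for $0\le j\le n$ and $0\le k\le m$, while $s_{-1}=s_{n+1}=t_{-1}=t_{m+1}=0$. Set
\[
u_{jk}=\frac{f_{jk}}{s_jt_k},\qquad a'=a\cos\alpha,\qquad b'=b\cos\beta,\qquad
\theta_{jk}=\frac{s_{j-1}s_jt_{k-1}t_k}{2\cos\alpha\cos\beta}.
\]
The weight $\theta_{jk}$ is positive for $1\le j\le n$, $1\le k\le m$, and vanishes if $j\in\{0,n+1\}$ or $k\in\{0,m+1\}$. Consider the nonnegative quantity
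\[
\Sigma=\sum_{j=1}^n\sum_{k=1}^m\theta_{jk}\Bigl(|a'u_{j-1,k}+b'u_{j,k-1}+cu_{jk}|^2+|a'u_{j,k-1}+b'u_{j-1,k}+cu_{j-1,k-1}|^2\Bigr).
\]
We show that $\Sigma$ equals the difference of the two sides of the inequality.

Expand $\Sigma$. The coefficients of $\Re(u_{j-1,k}\overline{u_{j,k-1}})$, $\Re(u_{j-1,k}\overline{u_{jk}})$, and $\Re(u_{j,k-1}\overline{u_{jk}})$ are, respectively,
\begin{align*}
4a'b'\theta_{jk}&=2ab\,s_{j-1}s_jt_{k-1}t_k,\\
2a'c(\theta_{jk}+\theta_{j,k+1})&=2ac\,s_{j-1}s_jt_k^2,\\
2b'c(\theta_{jk}+\theta_{j+1,k})&=2bc\,s_j^2t_{k-1}t_k.
\end{align*}
Here we used $s_{j-1}+s_{j+1}=2s_j\cos\alpha$ and $t_{k-1}+t_{k+1}=2t_k\cos\beta$. So the cross terms of $\Sigma$ add up to $2abR+2acX+2bcY$, and they agree with the cross terms of $\|(az+bw+c)f\|^2$.

For the diagonal terms, let $\xi_j=\tan\alpha\cot((j+1)\alpha)$ and $\eta_k=\tan\beta\cot((k+1)\beta)$. Then $s_{j\pm1}=s_j(1\pm\xi_j)\cos\alpha$ and $t_{k\pm1}=t_k(1\pm\eta_k)\cos\beta$. The coefficient of $|u_{jk}|^2$ in $\Sigma$ is therefore
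\begin{multline*}
(a'^2+b'^2)(\theta_{j+1,k}+\theta_{j,k+1})+c^2(\theta_{jk}+\theta_{j+1,k+1})\\
=s_j^2t_k^2\bigl[(a'^2+b'^2)(1-\xi_j\eta_k)+c^2(1+\xi_j\eta_k)\bigr].
\end{multline*}
The coefficient of $|f_{jk}|^2$ in $\|(az+bw+c)f\|^2$ is $a^2+b^2+c^2$. Subtracting,
\[
\|(az+bw+c)f\|^2-\Sigma=(a^2+b^2-a'^2-b'^2)\|f\|^2+(a'^2+b'^2-c^2)\sum_{j,k}\xi_j\eta_k|f_{jk}|^2,
\]
which is the right-hand side of the inequality.
\end{proof}

Stability enters only through the next proposition, whose proof starts from the standard reflection of a stable polynomial \cite{Rudin}.

\begin{proposition}\label{prop:gamma}
If $f\in\cQ_{n,m}$ is stable, then $\Gamma(f)\ge0$.
\end{proposition}

\begin{proof}
By dilation and continuity we may assume that $f$ is strongly stable. Let
\[
f^*(z,w)=z^nw^m\overline{f(1/\bar z,1/\bar w)},\qquad\text{so that}\quad f^*_{jk}=\overline{f_{n-j,m-k}}.
\]
Since $|f^*|=|f|$ on $\T^2$, the maximum principle gives $|f^*/f|\le1$ on $\D^2$. Hence $f+\lambda f^*$ is stable for $|\lambda|<1$. By Hurwitz's theorem, each of $f\pm f^*$ is stable or identically zero. Both cotangents in $\Gamma$ change sign under $(j,k)\mapsto(n-j,m-k)$, so $\Gamma(f^*)=\Gamma(f)$ and
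\[
4\Gamma(f)=\Gamma(f+f^*)+\Gamma(f-f^*).
\]
It thus suffices to prove $\Gamma(g)\ge0$ for stable $g\in\cQ_{n,m}$ with $|g_{jk}|=|g_{n-j,m-k}|$.

If $|\zeta|\ge1$ and $|z|<1$, then $|1-\zeta\bar z|\le|z-\zeta|$. Factoring $g(\cdot,w)$ for fixed $w\in\D$, we obtain
\[
|z|^n|g(1/\bar z,w)|\le|g(z,w)|\qquad(0<|z|<1).
\]
Square this and average over $|z|^2=x$ and $|w|^2=y$, where $0<x,y<1$. The result is
\[
\sum_{j,k}(x^j-x^{n-j})\,y^k\,|g_{jk}|^2\ge0.
\]
By the symmetry of $|g_{jk}|$, the sum is unchanged if $y^k$ is replaced by $-y^{m-k}$. Therefore
\begin{equation}\label{eq:xy}
\sum_{j,k}(x^j-x^{n-j})(y^k-y^{m-k})\,|g_{jk}|^2\ge0.
\end{equation}
The partial fraction expansion of the cotangent gives, for $0\le j\le n$,
\[
\int_0^1\frac{x^j-x^{n-j}}{1-x^{n+2}}\,dx=\sum_{\ell\ge0}\Bigl(\frac1{\ell(n+2)+j+1}-\frac1{(\ell+1)(n+2)-j-1}\Bigr)=\alpha\cot\bigl((j+1)\alpha\bigr).
\]
Dividing \eqref{eq:xy} by $(1-x^{n+2})(1-y^{m+2})$ and integrating over $(0,1)^2$ now yields $\alpha\beta\,\Gamma(g)\ge0$.
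\end{proof}

\begin{proposition}\label{prop:lower}
Let $n,m\ge2$, let $f\in\cQ_{n,m}$ be stable, and let $p=1-az-bw$ be the affine OPA to $1/f$. Then
\begin{equation}\label{eq:ellipse}
|a|^2\sin^2\alpha+|b|^2\sin^2\beta\le\tfrac14 .
\end{equation}
Moreover, with $\sigma=(\sin^2\alpha+\sin^2\beta)^{1/2}$, every zero of $p$ satisfies $|z|+|w|\ge2\sigma/(1+2\sigma)$.
\end{proposition}

\begin{proof}
Assume $a,b\ge0$, and suppose that \eqref{eq:ellipse} fails. Since $\alpha,\beta\le\pi/4$, we then also have $a^2\cos^2\alpha+b^2\cos^2\beta>\frac14$. Propositions \ref{prop:sos} and \ref{prop:gamma}, with $c=-\frac12$, give
\[
\|(az+bw-\tfrac12)f\|^2\ge(a^2\sin^2\alpha+b^2\sin^2\beta)\|f\|^2>\tfrac14\|f\|^2.
\]
This contradicts \eqref{eq:half}, so \eqref{eq:ellipse} holds. It follows that $\min(a,b)\le\frac1{2\sigma}$, and then $\max(a,b)\le1+\frac1{2\sigma}$ by Lemma \ref{lem:affine}. At a zero of $p$ we have $1\le\max(a,b)(|z|+|w|)$.
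\end{proof}

\section{Upper bound on $\Delta_{n,m}$}\label{sec:upper}

For $N\ge3$, Fej\'er's extremal polynomial and the associated Fej\'er--Korovkin kernel are
\[
S_N(z)=\sum_{j=0}^{N-2}\sin\frac{(j+1)\pi}{N}\,z^j,\qquad K_N(z)=\frac2N|S_N(z)|^2\quad(z\in\T).
\]
The kernel $K_N$ is a nonnegative trigonometric polynomial of degree $N-2$. Its Fourier coefficients $\kappa_\ell(N)$ are real, with $\kappa_{-\ell}=\kappa_\ell$. We include a proof of the following classical facts.

\begin{lemma}\label{lem:kernel}
We have $K_N(1)\ge N/2$ and
\[
\kappa_0=1,\qquad\kappa_1=\cos\frac\pi N,\qquad\kappa_2=1-2\Bigl(1-\frac1N\Bigr)\sin^2\frac\pi N,\qquad\kappa_3=1+O(N^{-2}).
\]
In particular, the integral of $|z-1|^2K_N(z)$ over $\T$, with normalized measure, is at most $\pi^2/N^2$.
\end{lemma}

\begin{proof}
Let $\gamma=\pi/N$ and $c_j=\sin((j+1)\gamma)$ for $j\in\mathbb Z$. Summing over $0\le j\le N-2$, we have $\sum c_j\ge\sum c_j^2=N/2$. This gives $\kappa_0=1$ and $K_N(1)\ge N/2$. Now multiply $c_{j-\ell}+c_{j+\ell}=2c_j\cos\ell\gamma$ by $c_j$ and sum over the same range. Since $c_{-1}=c_{N-1}=0$ and $c_{-2}=c_N=-\sin\gamma$, the cases $\ell=1,2$ read
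\[
N\kappa_1=N\cos\gamma,\qquad N\kappa_2-2\sin^2\gamma=N\cos2\gamma.
\]
The inequality $0\le1-\cos3x\le9(1-\cos x)$ gives $0\le1-\kappa_3\le9(1-\kappa_1)$. The last integral equals $2-2\kappa_1$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\tau=\pi(n^{-2}+m^{-2})^{1/2}$. If $\min(n,m)$ is large enough, there is a stable $f\in\cQ_{n,m}$ whose affine OPA vanishes at a point $(t,t)$ with $0<t<\tau$.
\end{proposition}

\begin{proof}
Put $\varepsilon=\tau/2$ and $\zeta=e^{i(\pi/2-\varepsilon)}$. By the Fej\'er--Riesz theorem there are polynomials $A$ and $B$, of degrees at most $n-2$ and $m-2$ and without zeros in $\D$, such that on $\T$
\[
|A(z)|^2=\tfrac12\bigl(K_n(\zeta z)+K_n(\bar\zeta z)\bigr),\qquad
|B(w)|^2=\tfrac12\bigl(K_m(\zeta w)+K_m(\bar\zeta w)\bigr).
\]
Let
\[
f(z,w)=(1+zw)^2A(z)B(w).
\]
This is a stable member of $\cQ_{n,m}$. The Fourier coefficients of $|A|^2$ and $|B|^2$ are
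\[
x_\ell=\kappa_\ell(n)\cos\bigl(\ell(\tfrac\pi2-\varepsilon)\bigr),\qquad y_\ell=\kappa_\ell(m)\cos\bigl(\ell(\tfrac\pi2-\varepsilon)\bigr).
\]
Expanding $|1+zw|^4$ shows that
\[
\int_{\T^2}z^jw^k|f|^2\,d\mu=\sum_{\ell=-2}^2\binom4{2+\ell}x_{j+\ell}\,y_{k+\ell}.
\]
These moments are real, so \eqref{eq:t} applies, with
\begin{align*}
V&=6+8x_1y_1+2x_2y_2,\\
R&=6x_1y_1+4(x_2+y_2)+x_3y_1+x_1y_3,\\
X&=6x_1+4y_1(1+x_2)+y_2(x_1+x_3),
\end{align*}
and with $Y$ obtained from $X$ by exchanging $x$ and $y$.

Since $1/n$ and $1/m$ are at most $\tau$, Lemma \ref{lem:kernel} gives, with absolute implied constants,
\[
x_1=\varepsilon+O(\tau^3),\qquad x_3=-3\varepsilon+O(\tau^3),\qquad
1+x_2=2\varepsilon^2+\frac{2\pi^2}{n^2}-\frac{2\pi^2}{n^3}+O(\tau^4).
\]
The same formulas hold for $y_\ell$, with $m$ in place of $n$. Hence $X+Y=16\varepsilon+O(\tau^3)=8\tau+O(\tau^3)$, and
\begin{align*}
V+R&=2(1+x_2)+2(1+y_2)+2(1+x_2)(1+y_2)+14x_1y_1+x_3y_1+x_1y_3\\
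&=16\varepsilon^2+4\tau^2-4\pi^2(n^{-3}+m^{-3})+O(\tau^4)\\
&=8\tau^2-4\pi^2(n^{-3}+m^{-3})+O(\tau^4).
\end{align*}
Therefore
\[
t=\frac{V+R}{X+Y}=\tau-\frac{\pi^2(n^{-3}+m^{-3})}{2\tau}+O(\tau^3).
\]
The middle term is comparable to $\tau^2$, so $0<t<\tau$ once $\tau$ is small.
\end{proof}

\section{Proof of Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
We have $\Delta_{n,n}\ge2\sin\frac{\pi}{n+2}$ for every $n\ge2$, and $\Delta_{n,n}<\frac{2\pi}{n}$ for all large $n$. More generally, $\Delta_{n,m}\sim\sqrt2\,\pi(n^{-2}+m^{-2})^{1/2}$ as $\min(n,m)\to\infty$.
\end{theorem}

\begin{proof}
For $n=m$, inequality \eqref{eq:ellipse} says that $\delta(p)=(|a|^2+|b|^2)^{-1/2}\ge2\sin\frac\pi{n+2}$. In general, Propositions \ref{prop:lower} and \ref{prop:upper} give, for large $\min(n,m)$,
\[
\frac{\sqrt2\,\sigma}{1+2\sigma}\le\Delta_{n,m}<\sqrt2\,\tau .
\]
For $n=m$ the right side is $2\pi/n$. As $\min(n,m)\to\infty$, we have $\sigma\to0$ and $\sigma/\tau\to1$.
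\end{proof}

\begin{theorem}\label{thm:bidegree}
Let $n,m\ge0$. The affine OPA to $1/f$ is stable for every stable $f\in\cQ_{n,m}$ if and only if $\frac1{n+2}+\frac1{m+2}\ge\frac12$.
\end{theorem}

\begin{proof}
Suppose that the inequality holds. Then $f$ either depends on one variable only, or belongs to one of $\cQ_{2,2}$, $\cQ_{1,4}$, $\cQ_{4,1}$. Assume $a,b\ge0$. By \eqref{eq:r} with $r=1$, the desired bound $a+b\le1$ is equivalent to
\[
\|(z+w-1)f\|\ge\|f\|.
\]
If $f$ depends only on $w$, then $\|(z+w-1)f\|^2=\|f\|^2+\|(w-1)f\|^2$, and similarly if it depends only on $z$. For each of the three listed spaces we have $\alpha+\beta=\pi/2$, so $\sin^2\alpha+\sin^2\beta=\cos^2\alpha+\cos^2\beta=1$. The bound is then Proposition \ref{prop:sos} with the coefficients $(1,1,-1)$. This direction uses only $f(0,0)\ne0$, and not stability.

If the inequality fails, then after possibly exchanging the variables, $\cQ_{n,m}$ contains $\cQ_{2,3}$ or $\cQ_{1,5}$. These spaces contain the stable polynomials
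\[
(1+z)(1+w)^2(1+zw)\qquad\text{and}\qquad(1+w)^2(1+w+w^2)(1+zw),
\]
respectively. Their coefficient arrays $(f_{jk})$ are
\[
\begin{pmatrix}1&2&1&0\\1&3&3&1\\0&1&2&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&3&4&3&1&0\\0&1&3&4&3&1\end{pmatrix}.
\]
Thus $(V,R,X,Y)$ equals $(32,10,20,23)$ for the first and $(72,17,30,60)$ for the second. By \eqref{eq:t}, the affine OPAs vanish at $(t,t)$ with $t=\frac{42}{43}$ and $t=\frac{89}{90}$.
\end{proof}

The next result shows that the constant in Theorem \ref{thm:main} depends on stability.

\begin{proposition}\label{prop:free}
Let $\widetilde\Delta_n$ be the infimum of $\delta(p)$ over the affine OPAs to $1/f$, for all $f\in\cQ_{n,n}$ with $f(0,0)\neq0$. Then $\widetilde\Delta_n\sim\sqrt2\,\pi/n$.
\end{proposition}

\begin{proof}
Assume $a,b\ge0$. Apply \eqref{eq:fejer} in $z$ for each fixed $w\in\T$, and integrate in $w$. With \eqref{eq:half}, this gives $a\sin\frac\pi{n+2}\le\frac12$. The same holds for $b$, so $\widetilde\Delta_n\ge\sqrt2\sin\frac\pi{n+2}$.

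Conversely, fix $\eta>0$ and put $r=(1+\eta)\pi/n$, $L=\lfloor\sqrt n\rfloor$, and $N=n-L$. Let
\[
g(z,w)=w^{N-2}S_N(-e^{ir}z/w)\,S_L(iw)\in\cQ_{n,n}.
\]
Integrating first in $z$ and using Lemma \ref{lem:kernel}, we get $\|(z+e^{-ir}w)g\|\le\frac\pi N\|g\|$ and $\|(1-iw)g\|\le\frac\pi L\|g\|$. Since
\[
z+w-r=(z+e^{-ir}w)-r(1-iw)+(1-e^{-ir}-ir)w,
\]
it follows that, for large $n$,
\[
\|(z+w-r)g\|\le\Bigl(\frac\pi N+\frac{\pi r}{L}+\frac{r^2}2\Bigr)\|g\|<r\|g\|.
\]
Write $g=g_1+ig_2$, where $g_1$ and $g_2$ have real coefficients. Both squared norms split accordingly, so one of $g_1,g_2$, call it $f$, satisfies $\|(z+w-r)f\|<r\|f\|$. Adding a small real constant if necessary, we may assume $f(0,0)\ne0$. By \eqref{eq:r}, $r(a+b)>1$. So the affine OPA vanishes at a point $(t,t)$ with $0<t<r$, and $\widetilde\Delta_n\le\sqrt2\,r$.
\end{proof}

\section{OPAs of Higher Degree}\label{sec:higher}

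\begin{theorem}\label{thm:higher}
For each $d\ge1$ there is a constant $C_d$ such that, for all large $n$,
\[
\frac{2^{1/d}-1}{\sqrt2}\,\sin\frac{\pi}{n+d+1}\le\Delta_n^{(d)}\le\frac{C_d}{n}.
\]
\end{theorem}

\begin{proof}[Proof of the lower bound]
Let $f\in\cQ_{n,n}$ with $f(0,0)\ne0$, and put $s=\sin\frac\pi{n+d+1}$. Let $q\in\cP_\ell$ with $\ell\le d$. For fixed $w\in\T$, the polynomial $(\partial_zq)f$ is a sum of at most $\ell$ terms $qf/(z-\zeta)$, one for each zero $\zeta$ of $q(\cdot,w)$. (If $q(\cdot,w)$ is constant, the sum is empty.) Each term is a polynomial in $z$ of degree at most $n+d-1$. Applying \eqref{eq:fejer} to each term and integrating in $w$ gives
\[
\|(\partial_zq)f\|\le\frac\ell s\|qf\|.
\]
The same holds for $\partial_w$. Let $p$ be the OPA of degree $d$. Iterating this bound and using \eqref{eq:minimal}, we find for $j+k\le d$ that
\[
|\partial_z^j\partial_w^kp(0,0)|\le\frac{\|(\partial_z^j\partial_w^kp)f\|}{\|pf\|}\le\frac{d!}{(d-j-k)!}\,s^{-j-k}.
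\]
By Taylor's formula,
\[
|p(z,w)-1|\le\Bigl(1+\frac{|z|+|w|}{s}\Bigr)^d-1.
\]
Hence every zero of $p$ satisfies $|z|+|w|\ge(2^{1/d}-1)s$.
\end{proof}

\begin{proof}[Proof of the upper bound]
By Theorem \ref{thm:main} we may assume $d\ge2$. We place the peaks of $f$ on a curve that passes close to the origin, and use enough peaks to force the OPA to be small on that curve.

Below, $C$ denotes constants that depend only on $d$. Let $L\ge1$ be a constant to be chosen, and put $\varepsilon=L/n$. We take $n$ large in terms of $d$ and $L$; in particular $\varepsilon\le\frac12$ and $\varepsilon^2\le1/n$. The polynomial
\[
q(z,w)=\varepsilon-z+w-\varepsilon zw
\]
vanishes on the graph of the disk automorphism $\phi(z)=(z-\varepsilon)/(1-\varepsilon z)$. Put $M=2d+1$, $\omega=e^{2\pi i/M}$, $z_j=\omega^j$, and $w_j=\phi(\omega^j)$ for $0\le j<M$. Then $w_j\in\T$ and $|w_j-\omega^j|\le4\varepsilon$. Let
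\[
h(z,w)=\sum_{\ell=0}^{M-1}(zw^{M-1})^\ell.
\]
All zeros of $h$ satisfy $|zw^{M-1}|=1$, so $h$ is stable. Also $h(\omega^j,\omega^k)$ equals $M$ for $j=k$ and $0$ otherwise. Therefore
\begin{equation}\label{eq:h}
|h(z_j,w_j)|\ge1,\qquad|h(z_j,w_k)|\le C\varepsilon\quad(j\ne k).
\end{equation}
Put $N=n-2(M-1)^2$, so that $N\ge n/2$. Choose polynomials $A$ and $B$ of degree at most $N-2$, without zeros in $\D$, such that on $\T$
\[
|A(z)|^2=\sum_jK_N(z\bar z_j),\qquad|B(w)|^2=\sum_kK_N(w\bar w_k).
\]
Then $f=h^2A(z)B(w)$ is a stable member of $\cQ_{n,n}$. By \eqref{eq:h} and Lemma \ref{lem:kernel},
\begin{equation}\label{eq:peak}
|f(z_j,w_j)|\ge N/2\ge n/4.
\end{equation}

The function $G=qh^2$ is Lipschitz on $\T^2$ with constant $C$. It vanishes at each $(z_j,w_j)$, and $|G(z_j,w_k)|\le C\varepsilon^2\le C/n$ for $j\ne k$ by \eqref{eq:h}. Lemma \ref{lem:kernel} now gives
\[
\|qf\|^2=\sum_{j,k}\int_{\T^2}|G|^2K_N(z\bar z_j)K_N(w\bar w_k)\,d\mu\le\frac{C}{n^2}.
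\]
Let $p$ be the OPA of degree $d$ to $1/f$. Since $q\in\cP_d$ and $q(0,0)=L/n$, inequality \eqref{eq:minimal} yields $\|pf\|\le C/L$. The polynomial $pf$ has at most $(n+d+1)^2$ terms, so $|pf|\le(n+d+1)\|pf\|$ on $\T^2$. Combining this with \eqref{eq:peak},
\[
|p(z_j,w_j)|\le C/L\qquad(0\le j<M).
\]

The function $u(z)=(1-\varepsilon z)^dp(z,\phi(z))$ is a polynomial of degree at most $2d<M$, and $|u|\le C/L$ at all $M$th roots of unity. By discrete Fourier inversion its coefficients are bounded by $C/L$. Hence
\[
|p(\varepsilon,0)|=(1-\varepsilon^2)^{-d}|u(\varepsilon)|\le C/L.
\]
Fix $L$, depending only on $d$, so that this is at most $\frac12$. Write $p(z,0)=\prod_\ell(1-z/\zeta_\ell)$, a product of at most $d$ factors. One of them must satisfy $|1-\varepsilon/\zeta_\ell|\le2^{-1/d}$. So $p$ vanishes at $(\zeta_\ell,0)$, where
\[
|\zeta_\ell|\le\frac{L}{(1-2^{-1/d})\,n}.\qedhere
\]
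\end{proof}

\section{Concluding Remarks}

The question in \cite{BKS} leaves open which norm should measure the distance to the origin. For affine OPAs, Propositions \ref{prop:lower} and \ref{prop:upper} cover all the usual choices. In the $\ell^s$ norm on $\C^2$, $1\le s\le\infty$, the analogue of $\Delta_{n,m}$ is asymptotic to $2^{1/s}\pi(n^{-2}+m^{-2})^{1/2}$.

Taking $(a,b,c)=(\cos\beta,-\cos\alpha,0)$ in Proposition \ref{prop:sos}, and using Proposition \ref{prop:gamma} and a rotation, we obtain a Fej\'er inequality for stable $f\in\cQ_{n,m}$:
\[
|\langle zf,wf\rangle|\le\cos\frac\pi{n+2}\,\cos\frac\pi{m+2}\,\|f\|^2.
\]
Equality holds for $S_{n+2}(z)S_{m+2}(w)$. This polynomial is stable, because $S_N$ divides $1+z^N$.

Some questions remain. If $f$ is restricted by total degree at most $n$, Theorem \ref{thm:main} still gives the order $1/n$, but it only places the constant between $2\pi$ and $4\pi$. We have also not determined the sharp constants in Theorem \ref{thm:higher} for $d\ge2$, nor whether its lower bound holds with a constant independent of $d$.

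\end{document}
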